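# A short proof for the $0/1/\infty$ weighted region problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study approximate shortest paths in a plane of weight $1$ that contains $n$ non-overlapping convex regions of total complexity $N$, each of weight $0$ or $\infty$. Gudmundsson, Huang, van Renssen and Wong gave a near-linear data structure that reports $(1+\varepsilon)$-approximate shortest paths in this setting. We give a short proof of their theorem. Their case analysis of optimal paths is replaced by one lemma, which moves an endpoint of an arbitrary path to a sample point. The proof also improves the bounds: a path is found deterministically in $O(N+(n/\varepsilon^{3/2})\log(n/\varepsilon))$ time, including all preprocessing.

## 1 Introduction

In the Weighted Region Problem [9], every face of a planar subdivision has a cost per unit length, and the task is to find a cheapest path between two points. The problem cannot be solved exactly in the algebraic model over the rationals [3], and much of the research concerns approximation. This paper is about the weights $0$, $1$ and $\infty$. Travel is free in the *0-regions*, forbidden in the *obstacles*, and charged by length everywhere else.

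Throughout, a *region* is a compact convex set with non-empty interior. Regions have disjoint interiors but may touch. A path $P$ is *feasible* if it avoids the interiors of the obstacles. Its length is $\|P\|$, and its weight $\mathbf w(P)$ is the length of its part outside the 0-regions.

We work in the real RAM. Each boundary is stored as an array of edges, with $N$ edges in total. An edge may be a curved arc of constant complexity, and operations on a constant number of edges take constant time.

### 1.1 Related work

Gewali et al. [6] solved the polygonal $0/1/\infty$ problem exactly in $O(N^2)$ time. For polygonal obstacles without 0-regions, Clarkson [2] constructed a sparse graph that approximates all distances. Agarwal, Sharathkumar and Yu [1] showed that convex obstacles can first be enlarged to disjoint polygons with $O(n/\sqrt\varepsilon)$ vertices in total (see [5] for a recent account). Inkulu and Kapoor [8] use inscribed polygons for the same purpose.

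The closest work is that of Gudmundsson et al. [7], whose main result is the following.

**Theorem 1** ([7]). *Given $n$ non-overlapping convex 0-regions and obstacles of total complexity $N$, and $0<\varepsilon<1$, a data structure of size $O(N+n/\varepsilon^3)$ can be built in $O(N+(n/\varepsilon^3)(\log(n/\varepsilon)+\log N))$ expected time. For any query points $s$ and $t$, it returns an $s$-$t$ path of weight at most $1+\varepsilon$ times the optimum in $O(N+n/\varepsilon^3+(n/\varepsilon^2)\log(n/\varepsilon)+(\log N)/\varepsilon)$ time.*

Their proof, the only one we know of, starts from the classification of locally optimal edges in [6]. It treats separately the edges between two 0-regions, between two obstacles, and between one of each. Each type splits into further cases, in which detours around other obstacles must be bounded.

### 1.2 Our contribution

We solve the following problem from scratch, within the query time of Theorem 1.

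**Problem 1.** Given the regions, $0<\varepsilon<1$, and points $s,t$ not interior to an obstacle, find a feasible $s$-$t$ path $P$ such that $\mathbf w(P)\le(1+\varepsilon)\,\mathbf w(P^*)$ for every feasible $s$-$t$ path $P^*$.

**Theorem 2.** *Problem 1 can be solved deterministically in $O(N+(n/\varepsilon^{3/2})\log(n/\varepsilon))$ time.*

Theorem 1 follows at once. The data structure stores the input, in $O(N)$ time and space, and a query runs the algorithm of Theorem 2.

The idea is as follows. Suppose that a path leaves a 0-region at a point $p$. Choose coordinates in which the boundary near $p$ is almost horizontal, and consider the cell above $p$ in the vertical decomposition. If the path reaches a wall of this cell, it may as well start at the foot of that wall. Otherwise it ends on the ceiling, and the shortest vertical chord of the cell is almost as good. Walls and chords never cross an obstacle, so no detours arise. The path need not be optimal, so no classification of edges is needed.

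This argument (Lemma 7) is the new ingredient. From [7] we keep the extreme points in evenly spaced directions, the use of one decomposition per direction to generate sample points and edges, and the anchors. Like [7], we use Clarkson's graph as a black box. The enlarged obstacles of Section 3 are those of [1]. We prove their two properties here because our regions may touch or be curved.

Along the way we improve the bounds that [7] gives for the case without obstacles.

**Theorem 3.** *If there are no obstacles, a data structure of size $O(N+n/\varepsilon^{3/2})$ can be built in $O(N+(n/\varepsilon^{3/2})\log(n/\varepsilon))$ time that solves Problem 1 for any $s,t$ in $O(N+n/\varepsilon^{3/2}+(n/\sqrt\varepsilon)\log(n/\varepsilon))$ time.*

The spanner for non-convex polygons stated in [7] also follows (Corollary 12). Neither of these two results is needed for Theorem 2.

## 2 Shortest path amidst 0-regions

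This section shows that a near-optimal path can enter and leave the 0-regions at a few sample points. Obstacles require no extra argument here, so we allow them in Sections 2.1–2.3.

### 2.1 Construction of the sample points

Let $k=4\lceil 4/\sqrt\varepsilon\,\rceil$ and $\theta=2\pi/k$. Then $\theta^2\le\varepsilon/6$, so $\cos^3\theta\ge1-3\theta^2/2\ge1-\varepsilon/4$, and
$$\frac{1+\varepsilon/2}{\cos^3\theta}\le1+\varepsilon.\tag{1}$$

Let $u_i=(\cos i\theta,\sin i\theta)$, with indices modulo $k$. When we work with direction $u_i$, we rotate the coordinates so that $u_i$ points up. The *span* of a region $A$ is then its projection onto the $x$-axis. Over its span, $A$ lies between the graphs of a convex function $\mathrm{bot}_A$ and a concave function $\mathrm{top}_A$, both continuous.

For each region $A$, fix an interior point, called its *anchor*, and a point $e_i(A)$ that is extreme in direction $u_i$ for each $i$. Let $\partial_iA$ be the counter-clockwise boundary arc from $e_i(A)$ to $e_{i+1}(A)$, which is a single point if the two coincide. These $k$ arcs cover the boundary of $A$. With $u_i$ pointing up, $\mathrm{top}_A$ has supporting lines of slopes $0$ and $\tan\theta$ at the two ends of $\partial_iA$. Concavity gives the following.

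**Observation 4.** *With $u_i$ pointing up, $\partial_iA$ lies on the graph of $\mathrm{top}_A$, and any two of its points $p,q$ satisfy $|y(p)-y(q)|\le\tan\theta\cdot|x(p)-x(q)|$.*

We now define the vertical decomposition for direction $u_i$. Call $x$ *generic* if it is not an endpoint of a span. The vertical line at a generic $x$ meets regions in non-overlapping segments of positive length. The *successor* of $A$ at $x$ is the next region above $A$ on this line.

Let $J$ be a closed interval of positive length in the span of $A$, such that $A$ has the same successor $B$ at all generic $x\in J$. We call
$$K=\{(x,y): x\in J,\ \mathrm{top}_A(x)\le y\le\mathrm{bot}_B(x)\}$$
a *cell* above $A$ with *ceiling* $B$. We also allow $A$ to have no successor on $J$, and then read $\mathrm{bot}_B=\mathrm{top}_B=\infty$.

The *floor* of $K$ is the graph of $\mathrm{top}_A$ over $J$. The vertical cross-sections of $K$ are its *chords*, and they may have length zero. The leftmost and rightmost chords are its *walls*, and $K^\circ$ denotes $K$ without its walls.

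Sweep a vertical line from left to right. Each of the $2n$ span endpoints inserts or deletes one region, and changes the successor of at most one other region. This yields a set $\mathcal M(i)$ of $O(n)$ cells such that, for each region $A$, the intervals of the cells above $A$ subdivide its span.

**Algorithm 1** (Construct the sample points).

1. For each 0-region $A$, let $S(A)=\{e_0(A),\dots,e_{k-1}(A)\}\cup(\{s,t\}\cap A)$.
2. For each $i$, compute $\mathcal M(i)$ and do the following for each 0-region $A$.
   - (a) Restrict the cells above $A$ to the $x$-range of $\partial_iA$, and split them along the vertical lines through $s$ and $t$. Discard pieces of zero width.
   - (b) For each resulting cell, add both endpoints of its floor to $S(A)$.
   - (c) If the ceiling $B$ of such a cell is a 0-region, find a shortest chord of the cell. Add its lower endpoint to $S(A)$ and its upper endpoint to $S(B)$.
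3. Return $S=\{s,t\}\cup\bigcup_AS(A)$.

#### 2.1.1 Analysis

Extreme points and values of $\mathrm{top}_A$ and $\mathrm{bot}_A$ are found by binary search in $O(\log N)$ time.

The sweep keeps the regions in a balanced search tree, and at equal $x$ it handles deletions first. Represent each region by the two-edge chain from a leftmost point through its anchor to a rightmost point. Apart from its ends, this chain is interior to the region. Two regions can thus be compared in constant time, by evaluating their chains in the middle of their common span. So $\mathcal M(i)$ takes $O(n\log N)$ time. Step 2(a) creates at most two extra cells per region.

A shortest chord minimises $f+g$ over $J$, where $f=\mathrm{bot}_B$ and $g=-\mathrm{top}_A$ are convex. A standard simultaneous binary search finds it in $O(\log N)$ time. Let $x_f$ and $x_g$ be the median breakpoints of $f$ and $g$ inside the current interval, say with $x_f\le x_g$. If only one function has breakpoints left, use its median for both. Let $f'$ and $g'$ denote right derivatives. If $f'(x_f)+g'(x_g)\ge0$, then $f+g$ is non-decreasing to the right of $x_g$, and we discard that part. Otherwise $f+g$ is decreasing to the left of $x_f$, and we discard that part. Each step halves the breakpoints of one function, and at the end one edge of each remains.

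Finally, $nk\log N=nk\log(nk)+nk\log(N/(nk))\le nk\log(nk)+N$. We obtain the following.

**Lemma 5.** *Algorithm 1 produces $O(nk)$ points in $O(N+nk\log(nk))$ time.*

### 2.2 Snapping a path to the sample points

Call a point *free* if it is not interior to any region, and call a set or a path free if all its points are. The free points form a closed set.

**Lemma 6.** *Let $K$ be a cell above $A$, with ceiling $B$ if it has one. Then $K$ is free, and $K^\circ$ meets no region other than $A$ and $B$. A free path that starts in $K^\circ$ either stays in $K^\circ$ or meets a wall of $K$.*

*Proof.* The points of $K$ with generic $x$ are free, by the definition of a successor. They are dense in $K$, so $K$ is free.

The open set
$$U=\{(x,y):x\in\operatorname{int}J,\ \mathrm{bot}_A(x)<y<\mathrm{top}_B(x)\}$$
consists of $K^\circ$ and of interior points of $A$ and $B$. Hence $U$ misses the interior of every other region and, being open, misses that region entirely. Moreover, the free points of $U$ are exactly $K^\circ$, so $K^\circ$ is relatively open in the set of free points. A free path that leaves $K^\circ$ therefore has a first point outside $K^\circ$. This point lies in the closed set $K$, and hence on a wall. ∎

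**Lemma 7.** *Let $\gamma$ be a free path from a point $p$ of a 0-region $A$ to a point $q$.*

- *(a) If $q\in\{s,t\}$, there is a free path of length at most $\|\gamma\|/\cos\theta$ from a point of $S(A)$ to $q$.*
- *(b) If $q$ lies in a 0-region $B\ne A$, there is a free path of length at most $\|\gamma\|/\cos\theta$ from a point of $S(A)$ to a point of $S(B)\cup\{q\}$.*

*Proof.* Assume $p\notin S(A)$, as otherwise $\gamma$ itself works. Since $p$ is free, it lies on some arc $\partial_iA$. Let $u_i$ point up. Then $p\in K^\circ$ for a cell $K$ from Step 2(a) whose floor is part of $\partial_iA$.

For $z\in K$, let $\bar z$ be the point of the floor vertically below $z$. By Observation 4 and the Cauchy–Schwarz inequality,
$$\|\bar zz\|\le|y(z)-y(p)|+\tan\theta\cdot|x(z)-x(p)|\le\frac{\|pz\|}{\cos\theta}.\tag{2}$$

Suppose that $\gamma$ meets a wall of $K$ at a point $z$. Then $\bar z\in S(A)$. Replace the part of $\gamma$ before $z$ by the free segment $\bar zz$. The new path ends at $q$, and (2) bounds its length.

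Otherwise $q\in K^\circ$ by Lemma 6. Step 2(a) ensures that $s,t\notin K^\circ$, so we are in case (b), and $B$ is the ceiling of $K$ by Lemma 6. Hence $\bar qq$ is a chord of $K$, and by (2) its length is at most $\|\gamma\|/\cos\theta$. The chord chosen in Step 2(c) is no longer, is free, and joins $S(A)$ to $S(B)$. ∎

### 2.3 The quality of the path

**Lemma 8.** *For every feasible $s$-$t$ path $P^*$ there are 0-regions $A_1,\dots,A_m$, with $m\ge0$, and feasible paths $\gamma_0,\dots,\gamma_m$ of total length at most $\mathbf w(P^*)/\cos^2\theta$, such that $\gamma_j$ joins a point of $S(A_j)$ to a point of $S(A_{j+1})$. Here $S(A_0)$ stands for $\{s\}$ and $S(A_{m+1})$ for $\{t\}$.*

*Proof.* Follow $P^*$ from $s$ until it first meets a 0-region $A_1$, and skip to its last point in $A_1$. From there, follow it until it first meets a new 0-region $A_2$, and skip to its last point in $A_2$. Continue in this way until $t$ is reached. Let $\gamma_0,\dots,\gamma_m$ be the parts that were followed. Apart from their endpoints they avoid all 0-regions, so their total length is at most $\mathbf w(P^*)$. If $m=0$, we are done.

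A part of positive length is free, because the free points form a closed set. A part of length zero between two 0-regions is a common point of both, so it is free too. If $\gamma_0$ or $\gamma_m$ has length zero, it already has the required endpoints by Step 1.

For $0<j<m$, apply Lemma 7(b) to $\gamma_j$. The result starts in $S(A_j)$ and ends in $A_{j+1}$. Reverse it and apply Lemma 7(b) again, which gives a path between $S(A_{j+1})$ and $S(A_j)$. Apply Lemma 7(a) to $\gamma_m$ and to the reverse of $\gamma_0$, where these have positive length. Each length grows by a factor of at most $1/\cos^2\theta$. ∎

### 2.4 Finding a shortest path amidst 0-regions

Suppose that there are no obstacles, and run Algorithm 1 without $s$ and $t$. Build a $\Theta$-graph of stretch $1+\varepsilon/2$ on $S$. It has $O(|S|/\varepsilon)$ edges and takes $O((|S|/\varepsilon)\log|S|)$ time [2, 10]. Join every point of $S(A)$ to the anchor of $A$ at cost $0$.

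For a query, join $s$ to $t$ at cost $\|st\|$. Join each of $s$ and $t$ to the anchor of every region $A$, by way of the nearest point of $A$, at a cost equal to its distance from $A$. Scanning all boundaries gives these edges in $O(N)$ time. Then run Dijkstra's algorithm with Fibonacci heaps.

Every edge stands for a path whose weight is at most the cost of the edge. In the proof of Lemma 8, the parts $\gamma_0$ and $\gamma_m$ can be replaced by query edges at no extra cost. The other parts use only Lemma 7(b), which does not involve $s$ or $t$. By (1), the path found is a $(1+\varepsilon)$-approximation. Since $|S|=O(n/\sqrt\varepsilon)$, Theorem 3 follows.

## 3 Shortest path amidst 0-regions and obstacles

By Lemma 8, it remains to connect the sample points by short feasible paths, a task in which the 0-regions play no role. For polygonal obstacles this is a classical result.

**Fact 9** (Clarkson [2]). *Consider pairwise disjoint simple polygons and points, with $M$ vertices and points in total, and let $0<\delta<1$. In $O((M/\delta)\log M)$ time one can build a graph of size $O(M/\delta)$ whose edges are segments that avoid the interiors of the polygons. Any two of the points are joined in this graph by a path at most $1+\delta$ times as long as their shortest path that avoids these interiors.*

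The fact remains true if the polygons touch each other or the points. Move each polygon vertex inwards along its angle bisector by a symbolic infinitesimal $\eta$, and break any remaining degeneracy by a perturbation of smaller order [4]. All objects are now disjoint, and distances have grown by at most an infinitesimal. As $\eta\to0$, the edges of the graph tend to segments that avoid the original interiors.

### 3.1 Construction of the enlarged obstacles

Following [1], we enclose each obstacle in a polygon with few vertices. A path that avoids these polygons is then feasible as it stands.

**Algorithm 2** (Enlarge the obstacles).

1. For every cell of $\mathcal M(0)$ above a region $A$ with a ceiling $B$, compute a line that separates the interiors of $A$ and $B$. Assign it to both regions.
2. For every obstacle $O$, let $\hat O$ be the intersection of the following closed half-planes, each of which contains $O$:
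   - (a) the $k$ supporting half-planes with outer normals $u_0,\dots,u_{k-1}$;
   - (b) those bounded by the lines assigned to $O$;
   - (c) for each of $s$ and $t$, one that does not contain this point in its interior.

#### 3.1.1 Analysis

For Step 1, minimise $\mathrm{bot}_B-\mathrm{top}_A$ over the common span, as in Section 2.1.1. At the minimum, $A$ and $B$ have parallel supporting lines, and either one separates them. Step 2(c) takes one scan of each boundary. There are $O(nk)$ half-planes in all. Hence the polygons have $O(nk)$ vertices and are computed in $O(N+nk\log(nk))$ time.

**Lemma 10.** *The interior of $\hat O$ meets no other enlarged obstacle and no 0-region, and it contains no point of $S$.*

*Proof.* Write $\hat A=A$ for a 0-region $A$, and let $u_0$ point up. Since $4$ divides $k$, every $\hat R$ has the same span as $R$.

Let a generic vertical line $\ell$ meet the regions $R_1,\dots,R_r$, from bottom to top. For each $j<r$, Step 1 provides a line with $\hat R_j$ below it and $\hat R_{j+1}$ above it. So the non-empty segments $\hat R_j\cap\ell$ occur in order along $\ell$, and no two of them share more than a point.

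If two of the sets $\hat R$ had a common interior point, some generic line would contradict this. Each $\hat R$ is the closure of its interior, so the first claim follows. The points $s$ and $t$ are excluded by Step 2(c), and all other points of $S$ lie in 0-regions. ∎

### 3.2 Walking around the enlarged obstacles

**Lemma 11.** *If a feasible path $\gamma$ joins two points of $S$, then they are also joined by a path of length at most $\|\gamma\|/\cos\theta$ that avoids the interiors of all enlarged obstacles.*

*Proof.* Parameterise $\gamma$ by arc length. Consider a maximal open time interval during which $\gamma$ is interior to some $\hat O$. By Lemma 10, these intervals are pairwise disjoint, and this piece of $\gamma$ joins two boundary points $p,q$ of $\hat O$.

By Step 2(a), the point $e_i(O)$ is also extreme for $\hat O$, so we may take $e_i(\hat O)=e_i(O)$. The ray from the anchor of $O$ through $e_i(O)$ is interior to $O$ before that point, and avoids the interior of $\hat O$ from that point on. During the open interval, $\gamma$ therefore meets none of these $k$ rays. It stays in one of the sectors between them, so $p$ and $q$ lie on a common arc $\partial_i\hat O$. By Observation 4, the part of this arc between $p$ and $q$ has length at most $\|pq\|/\cos\theta$.

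On every such interval, follow this part of the boundary at constant speed instead. The new path is $(1/\cos\theta)$-Lipschitz on the same parameter range, which bounds its length. By Lemma 10, it avoids the interiors of all enlarged obstacles. ∎

### 3.3 Finding a shortest path amidst 0-regions and obstacles

**Algorithm 3** (Find an $s$-$t$ path).

1. Run Algorithms 1 and 2.
2. Build the graph of Fact 9 for the enlarged obstacles and the points $S$, with $\delta=\varepsilon/2$. The cost of an edge is its length.
3. For every 0-region $A$, join each point of $S(A)$ to the anchor of $A$ by a segment of cost $0$.
4. Return a cheapest $s$-$t$ path $P$ in this graph, found by Dijkstra's algorithm.

#### 3.3.1 Analysis

Every edge is a feasible segment whose weight is at most its cost. Hence $P$ is feasible, and $\mathbf w(P)$ is at most the cost of $P$.

Let $P^*$ be any feasible $s$-$t$ path, and take $\gamma_0,\dots,\gamma_m$ from Lemma 8. By Lemma 11 and Fact 9, the graph joins the endpoints of each $\gamma_j$ at cost at most $(1+\varepsilon/2)\|\gamma_j\|/\cos\theta$. The end of $\gamma_{j-1}$ and the start of $\gamma_j$ both lie in $S(A_j)$, so they are joined at cost $0$ through the anchor. Using (1), we get
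$$\mathbf w(P)\le\frac{1+\varepsilon/2}{\cos^3\theta}\,\mathbf w(P^*)\le(1+\varepsilon)\,\mathbf w(P^*).$$

Step 1 takes $O(N+nk\log(nk))$ time and produces $O(nk)=O(n/\sqrt\varepsilon)$ points and vertices. The graph therefore has size $O(n/\varepsilon^{3/2})$, and Steps 2–4 take $O((n/\varepsilon^{3/2})\log(n/\varepsilon))$ time. This proves Theorem 2, and with it Theorem 1. ∎

### 3.4 A spanner for polygonal regions

**Corollary 12.** *Suppose that the 0-regions and obstacles are non-overlapping simple polygons, not necessarily convex, with $N$ vertices in total. In $O((N/\varepsilon^{3/2})\log(N/\varepsilon))$ time one can build a graph of size $O(N/\varepsilon^{3/2})$, with Steiner points, that contains a $(1+\varepsilon)$-approximate weighted shortest path between every two input vertices.*

*Proof.* Triangulate the polygons and run Algorithm 1 on the $O(N)$ triangles, without $s$ and $t$. In Step 2(a), split each cell at the $x$-coordinates of the corners of $A$ and of its ceiling. Add all input vertices to $S$.

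By Lemma 6, no set $K^\circ$ contains an input vertex, which is all that Lemma 7(a) requires of $q$. Input vertices are free, so Lemma 7(a) also covers a first or last part of length zero. Thus Lemma 8 holds for any two input vertices $s,t$.

The paths it produces consist of parts of $P^*$ and of segments in cells. Cells avoid the interiors of the original obstacles. Indeed, a cell could meet such an interior only strictly above its floor, and hence in a set of positive area. It would then meet the interior of a triangle, contrary to Lemma 6.

Steps 2 and 3 of Algorithm 3, applied to the original obstacles and the triangulated 0-regions, now give the graph. ∎
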